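\documentclass[12pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theointro}{Theorem}
\renewcommand{\thetheointro}{\Alph{theointro}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Gaff}{G_{\mathrm{aff}}}
\newcommand{\Gant}{G_{\mathrm{ant}}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\kb}{\overline{k}}
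\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\gr}{gr}
\newcommand{\case}[1]{\medskip\noindent\underline{\textit{#1}}}

\title{Almost homogeneous varieties with few equivariant completions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, over an arbitrary field and in every Albanese codimension, the homogeneous varieties which have a unique normal equivariant completion, and those which have finitely many. The latter can be completed by homogeneous divisors. Over a perfect field of characteristic other than $2$, we show that these completions are homogeneous fiber bundles with fiber in an explicit list. The acting group need not be affine and the isotropy groups need not be reduced. Besides the varieties known in characteristic $0$, the list contains two infinite series and, in characteristic $3$, three exceptional varieties.
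\end{abstract}

\section*{Introduction}

A homogeneous variety usually has many equivariant completions: a torus of dimension $2$ already has one for each complete fan. In \cite{Lau}, Bruno Laurent found a class of varieties with the opposite behavior. Let $X$ be a normal variety over a field $k$ of characteristic $p\geq0$, on which a smooth connected algebraic group $G$ acts with a dense orbit. Laurent proved that if the Albanese codimension $\dim X-\dim \mathrm{Alb}(X)$ equals $1$, then $X$ has exactly one normal equivariant completion. This completion is regular and projective, and is obtained by adding at most two disjoint homogeneous divisors. He also classified these varieties; over an algebraically closed field, the completion is a $\PP^1$-bundle over the Albanese variety. In this article we remove the assumption on the Albanese codimension. We find the exact range of the first result and we extend the second one.

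\bigskip
Our model is the classification of completions by homogeneous divisors, due to Dmitry Ahiezer \cite{Ahi} for complex linear groups (see also Alan Huckleberry and Dennis Snow \cite{HS} for K\"ahler manifolds, and Michel Brion \cite{Bri89} for an algebraic proof). The building blocks are the following pairs $(Y,E)$, where $E$ is a divisor on $Y$. We write $Q^n$ for the smooth quadric of dimension $n$, and $\Fr$ for the Frobenius endomorphism given by the split form over the prime field.
\begin{enumerate}[leftmargin=3em]
\item[(a)] $Y=\PP^n$ and $E$ is a hyperplane.
\item[(b)] $Y=\PP^n$ and $E$ is a smooth quadric, or $Y=Q^n$ and $E$ is a smooth hyperplane section. For $n=1$ this is $\PP^1$ with two points.
\item[(c)] $Y=\PP^n\times(\PP^n)^\vee$ and $E$ is the incidence divisor.
\item[(d)] $Y=\mathrm{Gr}(2,2n)$ with $n\geq3$, and $E$ consists of the planes isotropic for a symplectic form.
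\item[(e)] $Y$ is the Cayley plane $E_6/P_1$ and $E$ is its hyperplane section $F_4/P_4$.
\item[(f$_r$)] $Y$ is the variety of pairs $(x,W)$, where $x\in Q^{2n}$ with $n\geq2$, $W$ lies in a fixed family of maximal linear subspaces of $Q^{2n}$, and $\Fr^r(x)\in W$. The divisor $E$ is pulled back from (b).
\item[(g$_r$)] $Y$ is the variety of pairs $(\Pi,\ell)\in\mathrm{Gr}(2,2n)\times\PP^{2n-1}$ such that $\ell\subset\Fr^r(\Pi)$, with $n\geq3$. The divisor $E$ is pulled back from (d).
\end{enumerate}
Here $r\geq0$, and $r=0$ if $p=0$. We call the pairs (a)--(e), (f$_0$) and (g$_0$) \emph{classical}. A smooth connected group acts \emph{transitively on a pair} $(Y,E)$ if its orbits in $Y$ are $Y\setminus E$ and the components of $E$. Two homogeneous $G$-varieties are \emph{isogenous} if a third one has finite equivariant morphisms onto both. Finally, $\Gaff$ is the largest smooth connected affine subgroup of $G_{\kb}$.

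\begin{theointro}\label{A}
Let $X$ be a variety over an arbitrary field, homogeneous under a faithful action of a smooth connected algebraic group $G$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $X$ has a unique normal equivariant completion $\Xb$.
\item $X$ has a normal equivariant completion whose boundary is a union of nef homogeneous divisors.
\item Either $X$ is proper, or $X_{\kb}$ is isogenous to $G_{\kb}\times^{\Gaff}\bigl(F\times(Y\setminus E)\bigr)$, where $F$ is a flag variety (possibly a point), $(Y,E)$ is a classical pair, and $\Gaff$ acts transitively on $(F\times Y,F\times E)$.
\end{enumerate}
In this case, $\Xb$ is also the unique normal equivariant completion of every normal $G$-variety with dense orbit $X$.
\end{theointro}

In Albanese codimension $1$, condition (iii) holds automatically: if $X$ is not proper then $F$ is a point and $Y=\PP^1$. The other conclusions of Laurent's theorem hold on a still larger class.

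\begin{theointro}\label{B}
For $X$ and $G$ as in Theorem \ref{A}, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $X$ has finitely many normal equivariant completions.
\item $X$ has a normal equivariant completion $\Xb$ whose boundary is a union of homogeneous divisors.
\item Either $X$ is proper, or $X_{\kb}$ is isogenous to $G_{\kb}\times^{P}(Y\setminus E)$, where $P$ is a parabolic subgroup of $\Gaff$ acting transitively on a classical pair $(Y,E)$.
\end{enumerate}
In this case $\Xb$ is projective and regular, it dominates all the other completions, and its boundary consists of at most two divisors, which are disjoint.
\end{theointro}

\bigskip
In positive characteristic, an isogeny class may contain very different varieties, because isotropy groups can be non-reduced. For proper homogeneous varieties this is the subject of \cite{Wen,HL,Mac} and, over arbitrary fields, of \cite{BMS}. Our last result describes $\Xb$ itself.

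\begin{theointro}\label{C}
Assume that $k$ is perfect and $p\neq2$. Let $\Xb$ be as in Theorem \ref{B}, with non-empty boundary $\partial$. There is an equivariant morphism $f:\Xb\to Z$ onto a projective homogeneous variety such that $f$ and $f|_\partial$ are smooth, and the geometric fibers of $(\Xb,\partial)$ are
\begin{enumerate}
\item one of the pairs \textup{(a)--(e), (f$_r$), (g$_r$)}, or
\item if $p=3$, one of three exceptional pairs of dimensions $4$, $10$ and $22$, on which $\PGL_3$, $\PSp_6$ and $F_4$ respectively act transitively (Example \ref{exotic}).
\end{enumerate}
\end{theointro}

The pairs (f$_r$), (g$_r$) with $r\geq1$ and the exceptional pairs all occur, and they cannot be fibered any further (Remark \ref{minimal}). The theorem is false for $p=2$ (Example \ref{two}). In that characteristic, and over imperfect fields, we only obtain the classification up to isogeny over $\kb$ given by Theorem \ref{B}, together with Proposition \ref{radical}.

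\bigskip
The closest earlier result in positive characteristic is Friedrich Knop's list of \emph{reduced} spherical subgroups of corank one in reductive groups \cite{Knop}. It is our main tool, and for reductive groups over $\kb$ it contains most of Theorem \ref{B}. The varieties $Y$ in (f$_r$) and (g$_r$) are known as homogeneous spaces of larger groups \cite{HL}. Horospherical subgroup schemes are studied for $p\geq3$ by Matilde Maccan and Ronan Terpereau \cite{MT}. Case 2 of Proposition \ref{key} overlaps with their work, which we do not use. We point out that our exceptional subgroup of $\PGL_3$ is horospherical although its normalizer is not parabolic.

Section \ref{prelim} collects the results that we quote. Theorems \ref{A} and \ref{B} are proved in Section \ref{compl}. Section \ref{nonred} deals with non-reduced subgroups of adjoint groups, and Theorem \ref{C} is deduced in Section \ref{class}.

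\paragraph{Notations and conventions} Varieties are separated and geometrically integral. The group $G$ is always smooth and connected. Subgroups, kernels and isotropy groups are scheme-theoretic, but \emph{parabolic subgroups are smooth}. Over $\kb$, we write $H_0$ for the reduced neutral component of a subgroup $H$. Thus $G/H$ is isogenous to $G/H_0$.

By a \emph{completion} of $X$ we mean a normal equivariant completion, taken up to isomorphisms extending the identity of $X$. A divisor is homogeneous if $G(\kb)$ acts transitively on each of its geometric components. A completion of a homogeneous variety is \emph{divisorial} if it has no non-empty $G$-stable closed subset of codimension at least $2$. Equivalently, its boundary is a union of homogeneous divisors, which are then disjoint.

\section{Preliminaries on homogeneous varieties}\label{prelim}

We use the following facts freely.

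\begin{proposition}\label{facts}
\begin{enumerate}
\item \cite[Th.~1 and 2]{Bri18} A normal $G$-variety is covered by $G$-stable quasi-projective open subsets, and each of them has a projective completion.
\item \cite[Sect.~2]{Lau} The regular locus of a $G$-variety and the domain of an equivariant rational map are $G$-stable.
\item \cite[Th.~7.2.1]{Bri17} If $\pi:X\to X'$ is proper and $\pi_*\cO_X=\cO_{X'}$, then a $G$-action on $X$ descends to $X'$ (Blanchard's lemma).
\item \cite[Th.~5.1.1 and Prop.~3.1.6]{Bri17} If $k=\kb$ then $G=\Gant\cdot\Gaff$, where $\Gant$ is smooth, connected, central and anti-affine. The isotropy groups of a faithful action on a variety are affine.
\item \cite[Th.~5.2]{San} If $k=\kb$ then a proper homogeneous variety is a product $A\times D_1$, where $A$ is an abelian variety. The $\Gant$-orbits are the $A\times\{d\}$ and the $\Gaff$-orbits are the $\{a\}\times D_1$.
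\end{enumerate}
\end{proposition}

For the rest of this section, $k$ is algebraically closed and $G$ is semisimple. A $G$-variety is spherical if a Borel subgroup $B$ has a dense orbit. Its rank is that of the group of weights of $B$-semi-invariant rational functions. Simple roots are numbered as in Bourbaki.

\begin{theorem}\label{knop}\cite[Lemma 2.2, Th.~2.3, Sect.~3 and 7]{Knop}
Let $G$ be adjoint and let $H_0$ be a smooth connected subgroup such that $G/H_0$ is spherical of rank one. There is a parabolic subgroup $P_0$ for which one of the following holds.
\begin{enumerate}
\item $H_0$ is horospherical: it is the reduced neutral component of the kernel of a non-trivial character of $P_0$.
\item The adjoint quotient of $P_0$ is a product $L'\times L''$, and $H_0$ is the preimage of $H'\times L''$. The pair $(L',H')$ is in the table below, or is mapped onto an entry of the table by a special isogeny (types $B$, $C$, $F_4$ if $p=2$, type $G_2$ if $p=3$).
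\end{enumerate}
In the second case, the spherical root $\sigma$ of $G/H_0$ is a linear combination with positive coefficients of all the simple roots of $L'$. It is dominant for $L'$, except in row 8 and its isogenous variant, where it is not.
\end{theorem}

\begin{center}\small
\begin{tabular}{r|l|l|l}
 & $L'$ & $H'$ & $(Y,E)$\\ \hline
1 & $\PGL_{n+1}$, $n\geq1$ & $\GL_n$ & (c)\\
2 & $\SO_{2n+1}$, $n\geq2$ & $\SO_{2n}$ & (b), $Y=Q^{2n}$\\
3 & $\PSp_{2n}$, $n\geq3$ & $\Sp_2\cdot\Sp_{2n-2}$ & (d)\\
4 & $F_4$ & $\mathrm{Spin}_9$ & (e)\\
5 & $G_2$ & $\SL_3$ & (b), $Y=Q^6$\\
6 & $\SO_{2n+1}$, $n\geq2$ & parabolic subgroup of $\SO_{2n}$ with Levi factor $\GL_n$ & (f$_0$)\\
7 & $\PSp_{2n}$, $n\geq3$ & (Borel subgroup of $\Sp_2$)${}\cdot\Sp_{2n-2}$ & (g$_0$)\\
8 & $G_2$ & roots $\pm\alpha_2,\ 2\alpha_1+\alpha_2,\ 3\alpha_1+\alpha_2,\ 3\alpha_1+2\alpha_2$ & \\
9 & $\mathrm{PSO}_{2n}$, $n\geq3$ & $\SO_{2n-1}$ & (b), $Y=\PP^{2n-1}$\\
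10 & $\SO_7$ & $G_2$ & (b), $Y=\PP^7$\\
11 & $\PGL_2\times\PGL_2$ & graph of $\Fr^s$, $s\geq0$ & (b), $Y=\PP^3$
\end{tabular}
\end{center}

The group $L'$ acts transitively on the pair in the last column, and $Y\setminus E$ is isogenous to $L'/H'$. In rows 1--8 the group $H'$ contains a maximal torus. In rows 9--11 it is its own reduced normalizer. It is reductive except in rows 6--8, where it lies in a proper parabolic subgroup.

A cocharacter $\lambda$ of $G$ defines a parabolic subgroup $P(\lambda)=Z(\lambda)\ltimes U(\lambda)$, and $U(-\lambda)\times P(\lambda)$ is open in $G$.

\begin{lemma}\label{dyn}\cite[Prop.~2.1.8]{CGP}
Let $M$ be a subgroup of $G$ containing the image of $\lambda$. Then $M$ meets $U(-\lambda)\times Z(\lambda)\times U(\lambda)$ in the product of its intersections with the three factors, and $M\cap U(\pm\lambda)$ is connected. In particular, if $\Lie M\subseteq\Lie P(\lambda)$ then $M^\circ\subseteq P(\lambda)$.
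\end{lemma}

\section{Equivariant completions}\label{compl}

In this section $X$ is a homogeneous $G$-variety. The first part of the next lemma follows \cite{Ahi} and \cite[Sect.~2]{Lau}.

\begin{lemma}\label{basic}
\begin{enumerate}
\item Let $\Xb$ be a divisorial completion. Every equivariant rational map from $\Xb$ to a proper $G$-variety is a morphism. Moreover $\Xb$ is regular and projective, and it is the only divisorial completion.
\item The existence of a divisorial completion is invariant under extension of scalars to $\kb$ and under isogeny. So is the nefness of its boundary.
\item Let $X=G/H$, and let $K\supseteq H$ be a smooth connected subgroup such that $G/K$ is proper. If $\Xb$ is divisorial then $\Xb=G\times^K\Xb_1$, where $\Xb_1$ is a divisorial completion of $K/H$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The indeterminacy locus of such a map and the non-regular locus are stable and of codimension at least $2$, hence empty. Uniqueness follows. Blowing up the boundary of a projective completion and normalizing, we get a projective completion $\Xb'$ whose boundary has pure codimension $1$. Since $\Xb\to\Xb'$ is surjective, the geometric boundary of $\Xb'$ is a finite union of closed orbits. So $\Xb'$ is divisorial, and $\Xb=\Xb'$.

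2. Let $X'$ be either $X_{\kb}$ or a homogeneous variety which is finite over $X$. If $\Xb$ is divisorial, then so is its normalization in the function field of $X'$. The boundary pulls back to a positive combination of the disjoint boundary divisors, so nefness is unaffected. Conversely, a divisorial completion of $X'$ maps onto the variety $\Xb'$ above, which is therefore divisorial.

3. Let $\Xb_1$ be the fiber of the morphism $\Xb\to G/K$ at the base point. Then $G\times\Xb_1\to\Xb$ is a $K$-torsor, hence smooth. So $\Xb_1$ is normal and contains $K/H$ as a dense open subset. Its $K$-stable closed subsets correspond to the $G$-stable closed subsets of $\Xb$, with the same codimension.
\end{proof}

The next result holds in every characteristic and for arbitrary isotropy groups. The properness of $Z$ is a variant of \cite[1.3]{Bri89}.

\begin{proposition}\label{radical}
Assume that $k=\kb$, that $G$ acts faithfully on $X=G/H$, and that $\Xb$ is a divisorial completion. Assume that the radical $R$ of $\Gaff$ is non-trivial. Let $V=R$ if $R$ is a torus; otherwise let $V$ be the last non-trivial term of the derived series of the unipotent radical. Then $Z=G/VH$ is proper, and $f:\Xb\to Z$ is a projective bundle.
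\begin{enumerate}
\item If $V$ is a torus, then $\Xb=\PP(\mathcal{L}\oplus\cO_Z)$ for a line bundle $\mathcal{L}$, and the boundary consists of the two natural sections.
\item If $V$ is unipotent, then the boundary is a hyperplane subbundle, and $V$ acts on the fibers of $X\to Z$ by translations.
\end{enumerate}
\end{proposition}

\begin{proof}
The fibers of $X\to Z$ are $V$-orbits. They are smooth and affine, of dimension $n\geq1$. Extend $X\to Z$ to a morphism $f$ from $\Xb$ to a completion of $Z$. The closure of a $V$-orbit meets some boundary divisor $D$. So the proper orbit $f(D)$ meets $Z$, and $Z=f(D)$ is proper.

If $V$ is a torus then it is central, so $V\cap H=1$. The same argument applies to a subtorus $V_1\simeq\G_m$. By Borel's fixed point theorem $V$ acts trivially on the proper variety $G/V_1H$, whence $V=V_1$. Thus $X\to Z$ is a $\G_m$-torsor, and the associated $\PP^1$-bundle is the divisorial completion.

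Assume that $V$ is unipotent. By homogeneity, $f$ and its restrictions to the boundary divisors are faithfully flat. So each fiber of $f$ is supported on the closure of a $V$-orbit, and this orbit is isomorphic to $\A^n$. The complement of $\A^n$ in a proper variety is connected, so $D$ is the whole boundary.

Let $K$ be a separable closure of $k(Z)$, and denote by a subscript $K$ the fibers over $\operatorname{Spec}K\to Z$. The smooth affine variety $X_K$ has a $K$-point. As $V$ is an affine space, the orbit map of this point gives a non-constant morphism $\A^1_K\to X_K$. Its value at infinity is a $K$-point of $D_K$. But $D_K$ is regular, so it is smooth at every rational point. Hence $D\to Z$ is smooth somewhere, and thus everywhere. It follows that $f$ is smooth along $D$. It is also smooth on $X$.

Let $(Y,E)$ be a closed fiber of $(\Xb,D)$. Since $V$ is commutative, it acts on $Y$ through a quotient for which $Y\setminus E$ is a torsor. By Borel's theorem the normal subgroup $V$ fixes $D$ pointwise. So the vector fields of this action give a map $\cO_Y(E)^{\oplus n}\to T_Y$ which is an isomorphism off $E$. Therefore $K_Y$ is not nef, and $T_Y$ is ample on every rational curve not contained in $E$. By Mori's theorem in the form \cite[Th.~V.3.2]{Kol}, these two properties imply $Y\simeq\PP^n$. As $Y\setminus E\simeq\A^n$, the divisor $E$ is a hyperplane, and $\Xb=\PP(f_*\cO(D))$. Finally, a unipotent automorphism of $\PP^n$ fixing $E$ pointwise is a translation.
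\end{proof}

\begin{proposition}\label{spherical}
Assume that $k=\kb$, that $G$ is semisimple, and that $X$ is non-proper and has a divisorial completion. Then $X$ is spherical of rank one. In the second case of Theorem \ref{knop}, the boundary is nef if and only if $\sigma$ is dominant for $G$.
\end{proposition}

\begin{proof}
Let $D$ be a boundary divisor, with normal bundle $N$. Let $T\subset B$ be a maximal torus, and let $z$ be the $T$-fixed point in the open $B$-orbit of $D$. The weight of $N_z$ is non-zero. Otherwise the smooth scheme $\Xb^T$ would have positive dimension at $z$, whereas $T$ has finitely many fixed points in each $G$-orbit.

Let $\varphi$ be a non-zero $B$-semi-invariant rational function, of order $-m$ along $D$. Its leading coefficient is a semi-invariant rational section of $N^{\otimes m}$ with the same weight. This section is defined and non-zero at $z$, so the weight of $\varphi$ is $m$ times that of $N_z$. If $\varphi$ is invariant then $m=0$, and applying this to $\varphi-\varphi(z)$ shows that $\varphi$ is constant. So $X$ is spherical by Rosenlicht's theorem, of rank at most one. Rank zero would force $X$ to be proper.

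By definition of $\sigma$, a function $\varphi$ whose weight is a positive multiple of $\sigma$ has $m>0$. So the degree of the pull-back of $N$ to $G/B$ on the Schubert curve of a simple root $\alpha$ has the sign of $\langle\sigma,\alpha^\vee\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
(i)$\Rightarrow$(ii). Take a projective completion which is maximal for domination. It is divisorial, since the normalized blow-up of a stable closed subset of codimension at least $2$ would be larger.

(ii)$\Rightarrow$(i). Every completion is the target of a birational morphism $\pi$ from $\Xb$. It is determined by the geometric fibers of $\pi$, which are connected. Fix a $\kb$-point $z$ in a geometric boundary divisor. The fiber through $z$ lies in this divisor, so it is the orbit of $z$ under $(G_{\pi(z)})_0$. This is a subgroup of $\Gaff$ containing the parabolic subgroup $(G_z)_0$, and there are finitely many smooth such subgroups.

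(iii)$\Rightarrow$(ii). The completion $G_{\kb}\times^PY$ is divisorial, and Lemma \ref{basic} applies.

(ii)$\Rightarrow$(iii). We may assume that $k=\kb$ and that $X=G/H_0$ is not proper. Let $P$ be minimal among the parabolic subgroups of $\Gaff$ containing $H_0$. Then $P/H_0$ has a divisorial completion, and it has no equivariant morphism onto a proper homogeneous variety of positive dimension. Consider the quotient of $P$ which acts faithfully on it. If its radical is non-trivial, then the variety $Z$ of Proposition \ref{radical} is a point. We get the pair (a), or $\PP^1$ with two points. Otherwise Theorem \ref{knop} applies to its adjoint group, by Proposition \ref{spherical}. By minimality, $P_0$ is the whole group and $H'$ is reductive. The table provides $(Y,E)$.

In all these cases $P/H_0$ is affine. So its boundary is connected unless $P/H_0\simeq\G_m$, and there are at most two boundary divisors. The remaining assertions are in Lemma \ref{basic}.
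\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Theorem \ref{B} and Lemma \ref{basic}, each condition implies that there is a divisorial completion $\Xb$. We may assume that its boundary $\partial$ is not empty. Let $\widetilde X$ be the normalization of $\Xb_{\kb}$. Write a boundary divisor of $\widetilde X$ as $D=A\times D_1$, following Proposition \ref{facts}. The variety $D_1$ is the image of a flag variety under a finite universal homeomorphism. So the nef cone of $D_1$ is rational polyhedral, nef line bundles on $D_1$ are semiample, and every line bundle on $D$ has a power which is an external product. The normal bundle of $D$ is invariant under translations on the factor $A$, hence numerically trivial on it.

(ii)$\Rightarrow$(i). If a morphism from $\Xb$ to another completion is not an isomorphism, then it contracts a curve in $\partial$. By homogeneity some $D$ is exceptional. By the negativity lemma \cite[Lemma 3.39]{KM}, $D$ is not nef.

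(i)$\Rightarrow$(ii). Assume that $\partial$ is not nef. Let $\Theta$ be an ample divisor on $\Xb$, and let $t>0$ be maximal such that $M=\Theta+t\partial$ is nef. Only the curves in $\partial$ impose conditions on $t$. By the first paragraph, $t$ is rational, $M$ is semiample on each $D$, and $M$ has degree $0$ on some curve.

We claim that $M$ is semiample. Every subvariety on which $M$ is not big lies in the boundary. If $p>0$, then $M$ is therefore semiample on $\widetilde X$ by Keel's theorem \cite[Th.~0.2]{Keel}. This descends along the finite universal homeomorphism $\widetilde X\to\Xb_{\kb}$ by \cite[Lemma 1.4]{Keel}. If $p=0$, take $m$ large and divisible. Then $H^1(\Xb,m\Theta)=0$. Since $-K_\partial$ is nef, Kodaira vanishing gives $H^1(\partial,m\Theta+j\partial)=0$ for $0<j<mt$. Hence $H^1(\Xb,mM-\partial)=0$, and $mM$ has no base point.

The contraction defined by $M$ is an open immersion on $X$, and it is equivariant by Blanchard's lemma. It contracts a curve, so its target is a second completion.

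(ii)$\Leftrightarrow$(iii). We may assume that $k=\kb$ and $X=G/H_0$. Then $\Xb=G\times^{\Gaff}\Xb_1$ and, by the first paragraph, $\partial$ is nef if and only if the boundary of $\Xb_1$ is nef. This proves (iii)$\Rightarrow$(ii), since $E$ is always the pull-back of an ample divisor. For the converse, we may assume that $G$ is affine and acts faithfully with smooth connected isotropy groups.

If the radical is non-trivial, then the variety $Z$ of Proposition \ref{radical} is a flag variety. In the torus case, $\mathcal L$ and $\mathcal L^{-1}$ are nef, so $\Xb=Z\times\PP^1$. In the unipotent case, $X\to Z$ is a torsor under a vector bundle $\mathcal E$, which is generated by the global sections coming from $V(k)$. The boundary is $\operatorname{Proj}\operatorname{Sym}\mathcal E^\vee$ with normal bundle $\cO(1)$, so $\mathcal E^\vee$ is nef. Thus $\det\mathcal E$ is trivial, and so is $\mathcal E$. Since $H^1(Z,\cO_Z)=0$, we get $X=Z\times\A^n$ and $\Xb=Z\times\PP^n$.

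If $G$ is semisimple, we pass to the adjoint group and use Theorem \ref{knop}. In the horospherical case, $X$ is isogenous to a non-trivial $\G_m$-torsor over $G/P_0$, so its two boundary divisors cannot both be nef. Otherwise $\sigma$ is dominant. So row 8 and its variant are excluded, and no simple root outside $L'$ is joined to a simple root of $L'$. Hence $L'$ is a direct factor of $G$, and $X$ is the product of $L'/H'$ and a flag variety.

\smallskip
Finally, assume (i) and let $X'$ be a normal $G$-variety with dense orbit $X$. Each stable quasi-projective open subset of $X'$ embeds in $\Xb$. These embeddings glue to a birational local isomorphism $X'\to\Xb$, which is an open immersion. Any completion of $X'$ is a completion of $X$.
\end{proof}

\section{Non-reduced isotropy groups}\label{nonred}

In this section $k=\kb$, $p\neq2$, and $G$ is semisimple of adjoint type. Lie algebras are denoted by gothic letters. We fix $B=TU$, with roots $\Phi$, simple roots $\Delta$ and fundamental coweights $\omega_\alpha^\vee$. We choose Chevalley root vectors $e_\delta$, $f_\delta=e_{-\delta}$ and set $h_\delta=[e_\delta,f_\delta]$.

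If $\beta+\delta$ is a root then $[\fg_\beta,\fg_\delta]=\fg_{\beta+\delta}$. The only exception is when $p=3$ and $\beta,\delta$ are short roots of a factor $G_2$ whose sum is long. The short root spaces of a simple factor (all its root spaces, if it is simply laced) generate a $G$-stable subalgebra. Therefore:
\begin{equation}\label{faith}\tag{$*$}
\parbox{0.85\textwidth}{\emph{if $G$ acts faithfully on $G/H$, then $\fh$ does not contain all the short root spaces of a simple factor.}}
\end{equation}
Recall also that if a closed subset of $\Phi$ contains the roots of the unipotent radical of a parabolic subgroup and their opposites, then it contains each component of $\Phi$ that these roots meet.

We need more notation when $H_0$ comes from rows 9--11. Write $P_0=L\ltimes U^+\supseteq B$, with opposite unipotent radical $U^-$, and let $\Delta_L$ be the set of simple roots of $L$. The center $Z(L)$ is a torus contained in $H_0$. For a root $\delta$ of $U^+$, let $V_\delta\subseteq\fu^-$ be the weight space of $Z(L)$ containing $f_\delta$, and let $V_\delta^+\subseteq\fu^+$ be the opposite weight space.

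Assume for the moment that $G$ has no factor $G_2$ if $p=3$. Then each $V_\delta$ is a simple $L$-module \cite[Th.~2]{ABS}. For $\beta\in\Delta\setminus\Delta_L$ the highest weight $-\beta$ is restricted, so $V_\beta$ is even a simple $\fl$-module \cite[II.3.15]{Jan}. The Lie algebra of the simply connected cover of $G$ carries an invariant symmetric form with $(e_\delta,f_\delta)=1$ for long roots, and $2$ or $3$ for strictly shorter roots. It puts $V_\delta$ and $V_\delta^+$ in duality. Since $p\neq2$, we may view $\fl'$ as a direct factor of $\fl$ and of its analogue in the cover, and the form is non-degenerate on $\fl'$. Let $\fm$ be the orthogonal of $\fh'$ in $\fl'$.

\begin{lemma}\label{form}
In this situation, assume $s=0$ in row 11.
\begin{enumerate}
\item For $w\in V_\delta$, we have $[V_\delta^+,w]\subseteq\fh_0$ if and only if $[\fm,w]=0$.
\item The $H'$-module $\fl'/\fh'$ is simple, and either $\fl'=\fh'\oplus\fm$ or $\fm\subseteq\fh'$.
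\item The inclusion $\fm\subseteq\fh'$ never holds in row 9. In row 10 it holds exactly when $p=3$. In row 11, if the two simple roots of $L'$ lie in the same component of $\Phi$, it holds exactly when $p=3$ and these roots have different lengths.
\end{enumerate}
\end{lemma}

\begin{proof}
The first point follows from $(x,[y,w])=-([x,w],y)$ for $x\in\fm$ and $y\in V_\delta^+$. The module $\fl'/\fh'$ is the natural module, of dimension $2n-1$, $7$ or $3$. It is simple since $p\ne2$, and so is its dual $\fm$. This gives the second point.

Thus $\fm\subseteq\fh'$ if and only if the form is degenerate on $\fh'$. On $\mathfrak{so}_{2n-1}$ it is a non-zero multiple of the trace form. On $\Lie G_2$ it takes the values $1$ and $3$ on opposite long and short root vectors. On the diagonal $\mathfrak{sl}_2$ we have $(e,f)=c+c'$, where $c,c'\in\{1,2\}$ are its values on the two factors.
\end{proof}

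Let $p>0$, let $H_0$ be a smooth subgroup, and let $\fh\supseteq\fh_0$ be an $H_0$-stable restricted subalgebra. We denote by $H_0[\fh]$ the product of $H_0$ and the subgroup of height one with Lie algebra $\fh$. Its Lie algebra is $\fh$ and its reduced subgroup is $H_0$.

\begin{example}\label{exotic}
Let $p=3$.
\begin{enumerate}[wide]
\item Let $G=\PGL_3$ and $H_0=T'U$, where $T'=\ker(\alpha_1-\alpha_2)$. Let $\fh$ be the image of
\[\{x\in\mathfrak{sl}_3\mid x_{31}=0,\ x_{21}=x_{32}\}.\]
Scalar matrices have trace zero, so $\fh=\fh_0\oplus kw$ with $w=E_{21}+E_{32}$. This space is $H_0$-stable, hence a subalgebra. It is restricted since $w^3=0$. It is not $T$-stable.

\item Let $(G,\beta)$ be $(\PSp_6,\alpha_2)$ or $(F_4,\alpha_4)$, and let $P_0=P(\omega_\beta^\vee)$. Let $H_0$ come from row 11 with $s=0$, or from row 10, respectively. Then $\fu^-=V_\beta\oplus V'$, where $(V_\beta,V')$ is $(k^2\otimes k^2,\operatorname{Sym}^2k^2)$, or the pair formed by the spin and vector representations of $\mathrm{Spin}_7$. Under the derived group of $H_0\cap L$, the module $V'$ is simple and $V_\beta\simeq kw\oplus V'$, where $w$ is a fixed anisotropic vector. Set $\fh=\fh_0\oplus kw$. By Lemma \ref{form} we have $\fm\subseteq\fh'$, so $[\fm,w]=0$ and $[V_\beta^+,w]\subseteq\fh_0$. Hence $\fh$ is $H_0$-stable. It is a restricted subalgebra, since $w^{[3]}=0$ for reasons of weight.
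\end{enumerate}
We call the three subgroups $H=H_0[\fh]$ \emph{exceptional}. The varieties $G/H$ have dimensions $4$, $10$ and $22$. By Theorem \ref{B} they have divisorial completions, which are smooth and projective. Together with their boundaries, these are the \emph{exceptional pairs}.
\end{example}

\begin{lemma}\label{three}
In the first part of Example \ref{exotic}, a group scheme of lower unitriangular matrices which normalizes $\fh$ has order at most $3$.
\end{lemma}

\begin{proof}
Let $u$ be a point of this group scheme, with entries $u_{21}=a$, $u_{32}=b$, $u_{31}=c$. It preserves the orthogonal in $\mathfrak{gl}_3$ of the displayed space, which is spanned by the identity, $E_{13}$ and $E_{12}-E_{23}$. Now $uE_{13}u^{-1}$ is the product of the column $(1,a,c)$ and the row $(ab-c,-b,1)$. This forces $b=a$, $c=-a^2$ and $a^3=0$.
\end{proof}

Below, \emph{canonical} means compatible with all isomorphisms of the data, including semilinear ones.

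\begin{proposition}\label{key}
Assume that $G$ acts faithfully on $X=G/H$, and that $X$ is non-proper and has a divisorial completion $\Xb$. Then one of the following holds.
\begin{enumerate}[label=(\arabic*)]
\item $H$ lies in a proper parabolic subgroup, which is canonically attached to $(G,H)$.
\item $H$ is smooth and $(G,H^\circ)$ is in one of the rows 1--5 and 9--11.
\item $G$ is $\SO_{2n+1}$ or $\PSp_{2n}$ and $H=\ker(\Fr^r|_K)\cdot H_0$ with $r\geq1$, where $K$ is as in row 2 or 3 and $H_0$ is as in row 6 or 7. The completion is \textup{(f$_r$)} or \textup{(g$_r$)}.
\item $p=3$ and $H$ is conjugate to an exceptional subgroup.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition \ref{spherical}, the group $H_0$ is described by Theorem \ref{knop}. We distinguish three cases.

\case{Case 1.} \emph{$H$ contains the maximal torus $T$.} Let $\Sigma$ be the set of roots of $\fh$. If $\Sigma$ is closed, let $\nu$ be the sum of its elements. For $\beta\in\Sigma$, each $\beta$-string of roots other than $\pm\beta$ meets $\Sigma$ in a final segment. So $\langle\nu,\beta^\vee\rangle\geq0$, and the inequality is strict if $-\beta\notin\Sigma$.

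If $\Sigma$ is not closed, then $p=3$ and $\Sigma$ contains two short roots of a factor $G_2$ at an angle $\pi/3$. We then let $\nu$ be the sum of the elements of $\Sigma_s$, the set of short roots of factors $G_2$ which lie in $\Sigma$. If $\beta\in\Sigma$, $\delta\in\Sigma_s\setminus\{-\beta\}$ and $\langle\delta,\beta^\vee\rangle<0$, then $s_\beta(\delta)=\delta+\beta$ lies in $\Sigma_s$. So again $\langle\nu,\beta^\vee\rangle\geq0$, and $\nu=0$ would imply $\Sigma_s=-\Sigma_s$. In that event $\Sigma$ would contain the six short roots of a factor, against \eqref{faith}. So $\nu\neq0$.

Suppose that $\nu\neq0$. An invariant scalar product identifies a positive multiple of $\nu$ with a cocharacter $\lambda$, and $\fh\subseteq\Lie P(\lambda)$. So $H^\circ\subseteq P(\lambda)$ by Lemma \ref{dyn}. Moreover $H(k)=H_0(k)\cdot N_H(T)(k)$, and the last group fixes $\nu$. Hence $H\subseteq P(\lambda)$. The maximal tori of $H$ are conjugate under $H(k)$, so $P(\lambda)$ is canonical and (1) holds.

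Suppose that $\nu=0$. Then $\Sigma$ is closed and symmetric, and it contains the roots of the unipotent radical of $P_0$. By \eqref{faith}, we have $P_0=G$ and $(G,H_0)=(L',H')$. In row 8, and in the isogenous variants of rows 5 and 8, the set $\Sigma$ would contain all the short roots. In rows 1--5 the roots of $H'$ form a maximal proper closed symmetric subset, so $\fh=\fh_0$ and (2) holds.

In rows 6 and 7, the same maximality gives $\fh=\Lie K$, with $K$ as in row 2 or 3. This subalgebra contains $\ft$, so it is its own normalizer in $\fg$. Hence $N_G(\fh)^\circ=K$ and $H^\circ\subseteq K$. In row 3 the group $K$ is its own normalizer. In row 2, the other component of its normalizer exchanges the two classes of parabolic subgroups with Levi factor $\GL_n$. As $H(k)$ normalizes $H_0$, we get $H\subseteq K$.

Let $r\geq1$ be maximal such that $H$ contains $\ker(\Fr^r|_K)$. The Lie algebra of $\Fr^r(H)$ is a proper subalgebra of $\Lie K$ containing the maximal parabolic subalgebra $\fh_0$. So $\Fr^r(H)=H_0$, and $H$ is as in (3). Let $G$ act on the variety (f$_r$) or (g$_r$) naturally on the first factor and through $\Fr^r$ on the second. This variety is the pull-back under $\Fr^r$ of the smooth bundle (f$_0$) over $Q^{2n}$, or (g$_0$) over $\mathrm{Gr}(2,2n)$. So it is a smooth divisorial completion of $G/H$.

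\medskip
In the two remaining cases, $P_0$ is the normalizer of the unipotent radical of $H_0$. So it is canonical and contains $H_\red$. To obtain (1), it suffices to find one proper parabolic subgroup containing $H$ and $P_0$, since we can then take the smallest one.

\case{Case 2.} \emph{$H_0$ is horospherical.} Then $H_0$ contains $U$ and a subtorus $T'\subset T$ of codimension $1$. Choose a cocharacter which separates the weights of $T$ in $\fg$ and orders them compatibly with the height. The lowest terms of the elements of $\fh$ span a $T$-stable subalgebra $\gr\fh\supseteq\fu$, of the same dimension as $\fh$. Set
\[I=\{\alpha\in\Delta\mid f_\alpha\in\fh\}\quad\subseteq\quad J=\{\alpha\in\Delta\mid f_\alpha\in\gr\fh\}.\]
The set $I$ contains the simple roots of the Levi factor of $P_0$.

Let $\alpha\in J$. Then $\fh$ contains a $T'$-eigenvector $x=f_\alpha+cf_{\alpha'}+x_0$ with lowest term $f_\alpha$, where $\alpha'\in\Delta$ and $x_0\in\ft$. Indeed, at most one pair of simple roots has the same restriction to $T'$. Since $[e_\alpha,x]\equiv h_\alpha$ modulo $\fu$, we have $h_\alpha\in\fh$. If $c=0$ then $[h_\alpha,x]=-2f_\alpha$, so $\alpha\in I$.

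Assume $\alpha\notin I$. Then $c\neq0$, so $\alpha-\alpha'$ is trivial on $T'$ and $x_0=0$. As above $h_{\alpha'}\in\fh$. Since $f_\alpha\notin\fh$, the roots $\alpha$ and $\alpha'$ agree on $\fh\cap\ft$. So both Cartan integers of $(\alpha,\alpha')$ are equal to $2$ in $k$. This means that $p=3$ and that $\alpha,\alpha'$ are joined by a simple edge. Moreover $\alpha'\notin J$: otherwise the previous paragraph would give $\alpha'\in I$, and then $\alpha\in I$. So $J=I\cup\{\alpha\}$.

We claim that the negative roots of $\gr\fh$ are exactly those spanned by $J$. A closed set containing the positive roots is parabolic, so we need only consider a factor $G_2$ when $p=3$. The sets $I$ and $J$ agree on this factor, and by \eqref{faith} they do not contain both $\alpha_1$ and $\alpha_2$. Suppose that $\gr\fh$ has a negative root of height at most $-2$ in this factor. Taking brackets with $\fu$, we see that it contains $f_{\alpha_1+\alpha_2}$ and $f_{\alpha_1}$. So $f_{\alpha_1},h_{\alpha_1}\in\fh$. If $y\in\fh$ has lowest term $f_{\alpha_1+\alpha_2}$, then $[h_{\alpha_1},y]\equiv f_{\alpha_1+\alpha_2}$ modulo $\fu+kf_{\alpha_1}$. So $\fh$ contains $f_{\alpha_1}$, $f_{\alpha_1+\alpha_2}$ and their non-zero bracket, against \eqref{faith}. The claim follows.

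Suppose that $J=I$. For dimension reasons, $\fh$ is the sum of $\fh\cap\ft$ and of the root spaces of the standard parabolic subgroup $P_I$. We have $P_I\neq G$ by \eqref{faith}. The group $N_G(\fh)$ contains $B$, so it is connected. If $f_\delta$ normalizes $\fh$, with $\delta>0$, then $\fh$ contains $[f_\delta,[f_\delta,e_\delta]]=-2f_\delta$. So $H\subseteq N_G(\fh)\subseteq P_I$ by Lemma \ref{dyn}, and (1) holds.

Suppose that $J=I\cup\{\alpha\}$. If there is a simple root $\delta\notin I\cup\{\alpha,\alpha'\}$, then $\omega_\delta^\vee$ is a cocharacter of $T'$. Its weights in $\fh$ are its weights in $\gr\fh$, so they are non-negative. Hence $H\subseteq P(\omega_\delta^\vee)$ and (1) holds.

We are left with $\Delta=I\cup\{\alpha,\alpha'\}$. For $\delta\in I$ we have $h_\delta\in\fh$, so $3$ divides $\langle\alpha-\alpha',\delta^\vee\rangle$. Hence $\delta$ is joined to neither $\alpha$ nor $\alpha'$. By \eqref{faith}, $I$ is empty and $G=\PGL_3$. Up to conjugation by $T$, the pair $(H_0,\fh)$ is that of Example \ref{exotic}. The group $H\cap T$ normalizes $\fh$, so it equals $T'$. By Lemmas \ref{dyn} and \ref{three}, $H_0$ has index at most $3$ in $H$. So $H=H_0[\fh]$ and (4) holds.

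\case{Case 3.} \emph{$H_0$ comes from rows 9--11.} If $P_0=G$, then faithfulness gives $G=L'$, and $s=0$ in row 11. As $\fg/\fh_0$ is simple, (2) holds. Assume $P_0\neq G$. By Lemma \ref{dyn}, we may assume that
\begin{equation}\label{all}\tag{$**$}
\fh\not\subseteq\Lie P(\omega_\beta^\vee)\quad\text{for all }\beta\in\Delta\setminus\Delta_L.
\end{equation}
Note that $\fh$ is graded by the characters of $Z(L)$.

Suppose that $p=3$ and that $G$ has a factor $G_2$. By faithfulness $Q=P_0\cap G_2$ is a proper parabolic subgroup of it, and $H_0$ projects onto $Q$. So $\fh\cap\Lie G_2$ is a $Q$-stable subalgebra. By \eqref{all} it contains $f_{\alpha_1+\alpha_2}$. Indeed, this follows from $B$-stability if it has a root of height at most $-2$; otherwise it follows by taking a bracket if $Q$ is a Borel subgroup, and from $Q$-stability if not. The subalgebra then contains all the short root spaces, against \eqref{faith}. So there is no such factor, and the facts preceding Lemma \ref{form} apply.

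Let $\beta\in\Delta\setminus\Delta_L$. We show that $W_\beta=\fh\cap V_\beta$ is non-zero. By \eqref{all}, $\fh\cap V_\delta\neq0$ for some root $\delta$ whose support contains $\beta$. Take $\delta$ of minimal height. If $\delta\neq\beta$, there is a simple root $\alpha$ such that $\delta-\alpha$ is a root whose support contains $\beta$. By minimality $\alpha\notin\Delta_L$. The centralizer of $V_\alpha^+$ in $V_\delta$ is a proper $L$-submodule, hence zero. So $\fh\cap V_{\delta-\alpha}\neq0$, a contradiction.

The spaces $V_\beta$ generate $\fu^-$. So by \eqref{faith}, each component of $\Delta$ which is not contained in $\Delta_L$ has a root $\beta$ with $0\neq W_\beta\neq V_\beta$. Fix such a root. Then $V_\beta$ is not a simple $H_0$-module. Now $V_\beta$ is a tensor product of restricted simple modules for the simple factors of $L$. So $\beta$ is joined to every simple factor of $L'$, and Steinberg's tensor product theorem gives $s=0$ in row 11. In particular, the other components of $\Delta$ belong to $L''$. By faithfulness there are none, and $G$ is simple.

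The space $W_\beta$ is not $\fl$-stable. As $\fl'/\fh'$ is simple, we get $\fh\cap\fl=\fh_0\cap\fl$. By Lemma \ref{form},
\[[\fm,\fh\cap\fu^-]=0.\]
If $\fl'=\fh'\oplus\fm$ then $W_\beta$ would be $\fl$-stable. So $\fm\subseteq\fh'$ and $p=3$, and we are in row 10, or in row 11 with roots of different lengths.

In row 10, the root $\beta$ and the roots of $L'$ span a system $B_4$ or $F_4$. For $B_4$, the space $V_\beta$ is a sum of copies of the simple $G_2$-module $k^7$, in which $\fm$ kills no non-zero vector. So $G=F_4$.

In row 11, we have $\fm=\fh'\simeq\mathfrak{sl}_2$, and $\beta$ is the middle root of a subdiagram $B_3$ or $C_3$. For $B_3$ we have $V_\beta=k^2\otimes\operatorname{Sym}^2k^2$, which has no invariants under $\fm$. So the subdiagram is $C_3$. If it were not the whole diagram, some $\beta'\in\Delta\setminus\Delta_L$ would be joined to exactly one factor of $L'$. Then $W_{\beta'}=V_{\beta'}$ would not be killed by $\fm$. So $G=\PSp_6$.

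Thus $H_0$ is as in the second part of Example \ref{exotic}. The centralizer of $\fm$ in $\fu^-$ is $kw$, so $\fh=\fh_0\oplus kw$. The group $H\cap P_0$ is then smooth, and it equals $H_0$ because $H'$ is self-normalizing. By Lemma \ref{dyn} we have $H=S\cdot H_0$, where $S=H\cap U^-$ is infinitesimal with Lie algebra $kw$.

It remains to see that $S$ has order $3$. Let $T_1\subseteq T$ be a maximal torus of the derived group of $H_0\cap L$. It centralizes $w$, hence $S$. No root of $L$ is trivial on $T_1$, and the fixed spaces of $T_1$ in $V_\beta$ and $V'$ have dimensions $2$ and $1$. So the centralizer $M$ of $T_1$ has three positive roots and semisimple rank at most $2$, that is, it has type $A_2$. Since $w$ is anisotropic, it is not a root vector. So the image of $\fh\cap\Lie M$ in $\mathfrak{pgl}_3$ is conjugate under $T$ to the subalgebra of Lemma \ref{three}. That lemma applies to $S$, and (4) holds.
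\end{proof}

\section{Classification results}\label{class}

\begin{proof}[Proof of Theorem \ref{C}]
We first assume $k=\kb$, and we construct a canonical $f$ by induction on $\dim X$. We may assume that $G$ acts faithfully on $X=G/H$. If the radical of $\Gaff$ is non-trivial, Proposition \ref{radical} gives $f$. So let $\Gaff$ be semisimple. Then $\Gant$ is an abelian variety, the central subgroup $C=\Gant\cdot Z(\Gaff)$ is proper, and $G/C$ is the adjoint group of $\Gaff$.

\case{Step 1.} \emph{Passage to the adjoint group.} The morphism $X\to X'=G/CH$ is a $C$-torsor, so $X'$ is not proper. As a $\Gaff$-variety, $X'$ is isogenous to $\Gaff/H_0$. So it has a divisorial completion by Lemma \ref{basic}.

The kernel $N$ of the action of $G$ on $X'$ acts on the fibers of the torsor by translations, so it is commutative. Thus $\Lie(N/C)$ is an abelian subalgebra stable under $G/C$. A non-zero stable subspace of the Lie algebra of an adjoint group contains two opposite root spaces, and these do not commute as $p\neq2$. So $N/C$ is \'etale, hence central, hence trivial. Therefore Proposition \ref{key} applies to $G/C$ and $X'$.

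\case{Step 2.} \emph{The inductive case.} In case (1), let $K$ be the preimage in $G$ of the canonical parabolic subgroup. It is the product of $\Gant$ and a parabolic subgroup of $\Gaff$, so it is smooth and connected. By Lemma \ref{basic} we have $\Xb=G\times^K\Xb_1$. The induction hypothesis gives $f_1:\Xb_1\to K/P$ for some subgroup $P$. The induced morphism $f:\Xb\to G/P$ has the required properties, since its base change along $G\to G/K$ is $\mathrm{id}_G\times f_1$.

\case{Step 3.} \emph{The remaining cases.} We show that the Albanese morphism works. Let $\widetilde G$ be the simply connected cover of $\Gaff$, and write $X'=\widetilde G/\widetilde H$. Then $X=\widetilde G\times^{\widetilde H}C$ for a homomorphism $\theta:\widetilde H\to C$. The image $\Gamma$ of $\theta$ is affine and proper, hence finite.

In case (2) the group $\widetilde H$ is smooth, because either it contains a maximal torus or the center of $\widetilde G$ has order a power of $2$. So $\Gamma$ is \'etale and $\ker\theta\supseteq\widetilde H^\circ$. In rows 2, 5, 9, 10, 11, and in row 1 with $n=1$, the variety $\widetilde G/\widetilde H^\circ$ is a smooth affine quadric. Its only non-trivial equivariant automorphism is $-1$, since $\widetilde H^\circ$ fixes only two of its points. The quotient by $-1$ is the complement of a quadric in a projective space. In the other rows $\widetilde H^\circ$ is its own normalizer. So $\widetilde G/\ker\theta=Y\setminus E$ for one of the pairs (b)--(e).

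In cases (3) and (4) the group $\widetilde H$ is connected; for $\Sp_6$ this holds because it meets the Levi subgroup $\GL_2\times\SL_2$ in $\{(tg,g)\mid t\in\G_m,\ g\in\SL_2\}$. We claim that $\theta$ is trivial. For a cocharacter $\lambda$ of $\widetilde H$, the map $\theta$ is invariant under conjugation by $\lambda$, so it is trivial on $\widetilde H\cap U(\pm\lambda)$. By Lemma \ref{dyn}, it suffices to consider $\widetilde H\cap Z(\lambda)$. Take $\lambda$ regular in case (3), and $\lambda$ defining $P_0$ in case (4). Then $\widetilde H\cap Z(\lambda)$ is smooth and connected, so it is killed by $\theta$, except for $\SL_3$ where it is $\G_m\times\mu_3$. In that case $\Lie\mu_3$ is spanned by the commutator $[E_{12}-E_{23},E_{21}+E_{32}]$ of two elements of $\Lie\widetilde H$, so $\mu_3$ is killed too. Hence $\widetilde G/\ker\theta=X'=Y\setminus E$, where $(Y,E)$ is (f$_r$), (g$_r$) or exceptional.

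In all cases $X=C\times^\Gamma(Y\setminus E)$ with $\Gamma$ \'etale. The action of $\Gamma$ extends to $Y$ by uniqueness of the divisorial completion. So $\Xb=C\times^\Gamma Y$. The Albanese morphism $\Xb\to C/\Gamma=G/\Gaff H$ is \'etale locally trivial with fiber $(Y,E)$.

\case{Step 4.} \emph{Descent.} Let $k$ be perfect. The morphism constructed over $\kb$ is canonical, so $\mathrm{Gal}(\kb/k)$ permutes its fibers. Since $f_*\cO=\cO_Z$, the Galois action descends to $Z$. As $Z$ is projective, $Z$ and $f$ are defined over $k$.
\end{proof}

\begin{remark}\label{minimal}
In cases (3) and (4) of Proposition \ref{key}, $\Xb$ has no smooth equivariant morphism onto a proper homogeneous variety $G/P$ of positive dimension. Indeed, $H$ lies in no proper parabolic subgroup. In case (3) this holds because $\fh=\Lie K$. In case (4), such a subgroup would contain $P_0$, and its Lie algebra would contain $w$, which is impossible. Now $P$ contains $H$ and a Borel subgroup, so Lemma \ref{dyn} gives $\Lie P=\fg$. The tangent space of the fiber $P/H$ then contains $\fg/\fh$, and smoothness gives $\dim G/P\leq\dim\fh-\dim H$. For (f$_r$) this reads $n(n+1)/2\leq n(n-1)/2$. In the other cases it reads $\dim G/P\leq1$. Both are impossible.
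\end{remark}

\begin{example}\label{two}
Let $k=\kb$, $p=2$ and $G=\PGL_2\times\PGL_2$, with simple roots $\alpha,\alpha'$. Let $H_0=\ker(\alpha-\alpha')\cdot U$. We have $h_\alpha=h_{\alpha'}=0$, so $\fh=\fh_0\oplus k(f_\alpha+f_{\alpha'})$ is an $H_0$-stable restricted subalgebra. Let $H=H_0[\fh]$. The variety $G/H$ is universally homeomorphic to a $\G_m$-torsor over $G/B$, so its divisorial completion has two boundary divisors.

Suppose that there were a morphism $\Xb\to G/P$ as in Theorem \ref{C}. Its fiber would be $\PP^1$ with two points. The connected group $P\supseteq B$ would act on this fiber through $\G_m$, with kernel $H$. So $T$ would normalize $\fh$, which is not the case. Hence the assumption $p\neq2$ cannot be removed.
\end{example}

\end{document}
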